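# Scale-invariant regret matching: linear convergence without a step-size condition, and no rate in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Huang proved that the last iterate of IREG-PRM⁺ converges linearly in a zero-sum matrix game under two hypotheses: the equilibrium is unique, and the limiting step size is below a spectral threshold. We prove that either hypothesis alone suffices. In particular, convergence is linear on almost every game, and we determine its exact order. Without both hypotheses, linear convergence can fail. On a rational 6×6 game, exactly at the threshold, the Nash gap is Θ(1/t). On 8×8 games the last iterate can converge more slowly than any prescribed rate.

## 1. Setting and results

### 1.1 The algorithm

Let $A\in\mathbb R^{n_1\times n_2}$ be a zero-sum game with value $v^*$. Put $A_1=A$ and $A_2=-A^\top$, and write $-i$ for the opponent of player $i$. The Nash gap of a profile $x=(x_1,x_2)$ is
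$$\operatorname{gap}(x)=\sum_i\max_j(A_ix_{-i})_j .$$
Unmarked norms are Euclidean or spectral. We write $f\asymp g$ if $f/g$ lies between two positive constants.

In IREG-PRM⁺ [1], player $i$ keeps a regret vector $r_i\ge0$. One round $r\mapsto r'$ is
$$
\begin{aligned}
&\tilde x_i=r_i/\|r_i\|_1, && m_i=A_i\tilde x_{-i},\\
&p_i=[r_i+m_i-\gamma_i\mathbf 1]_+, && x_i=p_i/\|p_i\|_1,\\
&d_i=A_ix_{-i}-m_i, && g_i=d_i-\langle d_i,x_i\rangle\mathbf 1,\\
&r_i'=[r_i+m_i-\gamma_i\mathbf 1+g_i]_+,
\end{aligned}
$$
where $\gamma_i$ is the unique number with $\|p_i\|=\|r_i\|$. As in [2], the run starts at $r(1)=0$. While $r_i=0$, both $\tilde x_i$ and $x_i$ are uniform, and $m_i=0$, $\gamma_i=0$.

We use the following result.

**Fact** ([2, Theorems 1 and 3]). If one regret vector stays zero forever, then $x(t)$ is an equilibrium for all large $t$. Otherwise there are an equilibrium $\bar x$ and numbers $\bar a_1,\bar a_2>0$ such that
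$$r(t)\to\bar r=(\bar a_1\bar x_1,\bar a_2\bar x_2),\qquad x(t)\to\bar x,\qquad \tilde x(t)\to\bar x .$$

We assume the second case. Let $T_i$ be the set of pure best responses to $\bar x_{-i}$, and put
$$B=(A-v^*\mathbf 1\mathbf 1^\top)[T_1,T_2],\qquad \eta=(\bar a_1\bar a_2)^{-1/2}.$$
The limit is *strictly complementary* if $\operatorname{supp}\bar x_i=T_i$ for both players. Every game has a strictly complementary equilibrium [8], so a unique equilibrium is strictly complementary.

### 1.2 Best previous results

Zhang, Anagnostides and Sandholm [1] proved an $O(1/T)$ rate for the average iterate and an $O(T^{-1/2})$ rate for the best iterate. They observed linear last-iterate convergence in experiments.

The best last-iterate rate is due to Li and Huang [2, Theorem 4 and Corollary 1]. For a nonzero singular value $\sigma$ of $B$, put
$$\rho_\sigma=\sqrt{1-\eta^2\sigma^2+\eta^4\sigma^4}.$$
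They prove that if the equilibrium is unique **and** $\eta\|B\|<1$, then the gap is $O((\max_\sigma\rho_\sigma+\varepsilon)^t)$ for every $\varepsilon>0$. The second hypothesis concerns the run's own limit, and they show that it can fail. They leave open the boundary case $\eta\|B\|=1$ and the rate for non-unique equilibria.

Their later paper [3] treats single-call variants of the algorithm. It replaces uniqueness by strict complementarity of the limit, but still requires the limiting step size to be below a threshold. Convergence of single-call variants, without last-iterate rates, is proved in [4, 5].

### 1.3 New results

**Theorem 1 (no step-size condition).** Suppose the limit is strictly complementary. Then either $r(t)=\bar r$ for all large $t$, or $B$ has a singular value $\sigma$ with $0<\eta\sigma<1$ such that, as $t\to\infty$,
$$\operatorname{gap}(x(t))\asymp\|r(t)-\bar r\|\asymp\rho_\sigma^{\,t},\qquad \rho_\sigma<1 .$$
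In particular, the last iterate converges linearly on every game with a unique equilibrium.

Almost every payoff matrix has a unique equilibrium [9]. Theorem 1 covers $\eta\|B\|=1$ and $\eta\|B\|>1$. It also removes the $\varepsilon$ from the rate and gives a matching lower bound.

**Theorem 2 (no uniqueness or complementarity).** On any game, if $\eta\|B\|<1$, then $\operatorname{gap}(x(t))+\|r(t)-\bar r\|=O(\rho^t)$ for some $\rho<1$.

The strict inequality in Theorem 2 cannot be relaxed.

**Theorem 3.** There is a rational skew-symmetric $6\times6$ game whose run satisfies $\eta\|B\|=1$ and $\operatorname{gap}(x(t))\asymp1/t$.

**Theorem 4 (no rate in general).** There are an integer $n_0$ and constants $0<c<C$ with the following property. Let $2\le t_1<t_2<\cdots$ be integers with $t_{k+1}-t_k\ge n_0$. Then some skew-symmetric $8\times8$ game has a run satisfying, for all $k$,
$$\frac ck\le\operatorname{gap}(x(t_k))\le\frac Ck,\qquad \frac ck\le\|x(t)-\bar x\|\le\frac Ck\quad(t_k\le t<t_{k+1}).$$
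Consequently, for every positive function $\phi(t)\to0$, there is one $8\times8$ game with
$$\limsup_{t\to\infty}\frac{\operatorname{gap}(x(t))}{\phi(t)}=\infty,\qquad \lim_{t\to\infty}\frac{\|x(t)-\bar x\|}{\phi(t)}=\infty .$$

Both lower bounds use the standard zero initialization. Theorem 4 excludes every last-iterate rate, even with game-dependent constants. This differs from the lower bounds of Cai et al. [6] for other algorithms, where the game changes with the horizon.

## 2. Preliminaries

For states with $r_1,r_2\neq0$ we use the following standard relations [1, 2]:
$$\beta_i:=\langle x_i,m_i\rangle-\gamma_i=\frac{\|p_i-r_i\|^2}{2\|p_i\|_1},\tag{1}$$
$$r_i'=\big[r_i+A_ix_{-i}+(\beta_i-\langle x_i,A_ix_{-i}\rangle)\mathbf 1\big]_+,\tag{2}$$
$$\|r_i'\|^2\le\|r_i\|^2+\|g_i\|^2,\quad\text{with equality if nothing is clipped},\tag{3}$$
$$|\gamma_i|\le\|m_i\|_\infty,\qquad \|p_i-r_i\|=O(\|m_i\|).\tag{4}$$
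For (1), expand $\langle p_i,r_i+m_i-\gamma_i\mathbf 1\rangle=\|p_i\|^2=\|r_i\|^2$. Substitution gives (2). For (3), use $r_i'\le[p_i+g_i]_+$ and $\langle p_i,g_i\rangle=0$. For (4), note that a shift outside $[\min m_i,\max m_i]$ cannot preserve the norm.

**Reduction for Theorems 1 and 2.** Adding a constant to all payoffs does not change the states, so assume $v^*=0$. By the Fact, $p(t)\to\bar r$, and hence $\beta_i,\gamma_i,g_i\to0$.

For $j\notin T_i$, both expressions clipped in coordinate $j$ tend to $(A_i\bar x_{-i})_j<0$. So that coordinate of $p_i$ and $r_i$ is eventually zero, and it does not attain the maximum in the gap. From some time on, the run and its gap are therefore those of the game $B$. We discard the other coordinates, write $B_1=B$ and $B_2=-B^\top$, and note that
$$B_i\bar x_{-i}=0,\qquad B_i^\top\bar x_i=0 .$$

## 3. Proof of Theorem 1

The main difficulty is a neutral mode, with $\eta\sigma=1$. We show that the step size approaches its limit from above by a margin that outweighs all nonlinear terms. A neutral mode that dominated the error would therefore grow.

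### Step 1: local expansion

By strict complementarity, $\bar r>0$. Near $\bar r$ nothing is clipped. The round is real-analytic there by the implicit function theorem, since
$$\partial_\gamma\|r_i+m_i-\gamma\mathbf 1\|^2=-2\bar a_i\neq0\quad\text{at }\bar r.$$

Let $\Pi_i$ be the orthogonal projection onto the range of $B_i$. Put
$$w_i=\Pi_ir_i,\qquad k_i=r_i-w_i,\qquad a_i=\langle\mathbf 1,k_i\rangle,\qquad e_i=\mathbf 1-\Pi_i\mathbf 1 .$$
Since $\langle e_i,\bar r_i\rangle=\bar a_i$, we have $e_i\ne0$. Define
$$L_aw=(B_1w_2/a_2,\;B_2w_1/a_1),\qquad J_a=I+L_a+L_a^2 .$$

We have $m_i=B_iw_{-i}/\|r_{-i}\|_1$, so $p-r=O(\|w\|)$ by (4). Thus $\Pi_ix_i=O(\|w\|)$. It follows that $\beta_i$, $\langle x_i,m_i\rangle$, $\gamma_i$ and $\langle x_i,B_ix_{-i}\rangle$ are all $O(\|w\|^2)$. Up to errors $O(\|w\|^2)$, therefore,
$$p-r=L_aw,\qquad g=L_a^2w,\qquad (B_ix_{-i})_i=(L_a+L_a^2)w.\tag{5}$$
By (2) and Taylor's theorem, uniformly near $\bar r$,
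$$w'=J_aw+Q_k(w)+O(\|w\|^3),\qquad k_i'-k_i\in\mathbb Re_i,\qquad k'-k=O(\|w\|^2).\tag{6}$$
Here $Q_k$ is a homogeneous quadratic map whose coefficients are analytic in $k$. States with $w=0$ are fixed, which gives the first alternative of the theorem. So assume $w(t)\neq0$ for all large $t$.

As in [2], use the norm $|w|_a^2=\|w_1\|^2/a_1+\|w_2\|^2/a_2$, for which $L_a$ is skew-adjoint. For each distinct nonzero singular value $\sigma$ of $B$, let $W_\sigma$ be the product of its left and right singular spaces. These spaces are independent of $a$, mutually orthogonal, and $L_a$-invariant. On $W_\sigma$, with $q=\sigma^2/(a_1a_2)$,
$$L_a^2=-qI,\qquad |J_aw|_a=\sqrt{1-q+q^2}\,|w|_a .\tag{7}$$

Let $V_\sigma(t)$ be the $|\cdot|_{a(t)}$-norm of the $W_\sigma$-component of $w(t)$, and put $V=\sum_\sigma V_\sigma\asymp\|w\|$. By (6) and (7),
$$V_\sigma(t+1)=\big(\rho_\sigma+O(\|a(t)-\bar a\|)\big)V_\sigma(t)+O(V(t)^2).\tag{8}$$

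### Step 2: the remaining change in the step size

Put $S(t)=\sum_{s\ge t}V(s)^2$. By (5), $\|g\|\asymp V$, so $S$ is finite by the equality case of (3). By (6), $k_i(t)=\bar r_i-\theta_i(t)e_i$ for scalars $\theta_i(t)\to0$. Again by (3),
$$\theta_i\,(2\bar a_i-\theta_i\|e_i\|^2)=\|\bar r_i\|^2-\|k_i(t)\|^2=\|w_i(t)\|^2+\sum_{s\ge t}\|g_i(s)\|^2 .$$
So for large $t$ we have $\theta_i\ge0$ and $\theta_1+\theta_2\asymp S$. Since $a_i=\bar a_i-\theta_i\|e_i\|^2$, there is $c_0>0$ with
$$\|k(t)-\bar r\|=O(S(t)),\qquad \frac{\bar a_1\bar a_2}{a_1(t)a_2(t)}\ge1+c_0S(t).\tag{9}$$

### Step 3: one modulus dominates

This is the classical Poincaré–Perron argument (see [10]). Fix $\tau>0$ different from every $\rho_\sigma$. Let $X=\sum_{\rho_\sigma>\tau}V_\sigma$ and $Y=V-X$. By (8), there are $\tau_-<\tau<\tau_+$ with
$$X'\ge\tau_+X-o(V),\qquad Y'\le\tau_-Y+o(V).$$

If $X/V\not\to0$, then for some constant $H$ we have $Y\le HX$ at arbitrarily late times. At such times
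$$Y'/X'\le(\tau_-/\tau_+)\,Y/X+o(1).$$
So the inequality $Y\le HX$ eventually persists, and $Y/X\to0$.

Thus $X/V$ tends to $0$ or to $1$ for every $\tau$. Varying $\tau$, we find one value $\rho\in\{\rho_\sigma\}$ such that
$$\sum_{\rho_\sigma=\rho}V_\sigma\sim V,\qquad V(t+1)/V(t)\to\rho .$$
Since $V\to0$, we have $\rho\le1$.

### Step 4: the dominant modulus is not 1

Suppose $\rho=1$. Then the only dominant singular value is $\sigma_0=1/\eta$. Also $V(t+1)/V(t)\to1$, which implies
$$V(t)^2=o(S(t)).\tag{10}$$

We first claim that $V_\sigma=O(V^2)$ for $\sigma\ne\sigma_0$. By (8), the sequence $y=V_\sigma/V^2$ satisfies
$$y(t+1)=(\rho_\sigma+o(1))\,y(t)+O(1).$$
If $\rho_\sigma<1$, it is bounded. If $\rho_\sigma>1$ and it were unbounded, it would grow exponentially. That is impossible, because $y\le1/V$ and $1/V$ grows subexponentially. This proves the claim.

Let $\omega(t)$ be the $W_{\sigma_0}$-component of $w(t)$, and let $Q^0_k$ be that component of $Q_k$. The claim and (6) give
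$$\omega'=J_a\omega+Q^0_k(\omega)+O(V^3).$$
Over four rounds, $k$ and $a$ change by $O(V^2)$. With all quantities on the right evaluated at time $t$,
$$\omega(t+4)=J_a^4\omega+\sum_{j=0}^3J_a^{3-j}Q_k^0(J_a^j\omega)+O(V^3).$$

By (9), replacing $J_a$ by $J_{\bar a}$ inside the sum costs $O(SV^2)$. On $W_{\sigma_0}$ we have $J_{\bar a}=L_{\bar a}$ and $J_{\bar a}^2=-I$. Since $Q_k^0$ is even, the terms $j$ and $j+2$ then cancel. Hence
$$\omega(t+4)=J_a^4\omega+O(SV^2+V^3).$$

For this mode, (9) gives $q\ge1+c_0S$, so (7) gives $|J_a^4\omega|_a\ge(1+c_0S)|\omega|_a$. Passing from $|\cdot|_{a(t)}$ to $|\cdot|_{a(t+4)}$ costs another $O(V^3)$. By (10), all the errors are $o(SV)$. Therefore
$$V_{\sigma_0}(t+4)\ge\big(1+(c_0-o(1))S(t)\big)V_{\sigma_0}(t)\ge V_{\sigma_0}(t)>0$$
for all large $t$. This contradicts $V\to0$.

### Step 5: the exact order

So $\rho<1$, which means $\rho=\rho_\sigma$ with $0<\eta\sigma<1$. Then $\sum_tV(t)<\infty$ and $S=O(V^2)$. By (8) and (9), the sum $X=\sum_{\rho_\sigma=\rho}V_\sigma$ satisfies $X'=\rho X(1+O(V))$. Hence $V(t)\asymp\rho^t$, and (9) gives $\|r-\bar r\|\asymp V$.

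Finally, $B_ix_{-i}$ is orthogonal to the positive vector $\bar x_i$, so its largest entry is comparable to its norm. The operator $L_a+L_a^2$ is invertible on $\bigoplus_\sigma W_\sigma$. Thus (5) gives $\operatorname{gap}(x)\asymp V$. ∎

## 4. Proof of Theorem 2

We combine the Cauchy–Schwarz deficit of [5, 2] with an error bound, in the manner of Tseng [7].

Let $Z$ be the equilibrium set of $B$. It consists of the profiles $y$ with $B_iy_{-i}\le0$ for both $i$. For a profile $y$, put
$$D(r,y)=\sum_i\big(\|r_i\|\|y_i\|-\langle r_i,y_i\rangle\big)=\frac12\sum_i\|r_i\|\|y_i\|\left\|\frac{r_i}{\|r_i\|}-\frac{y_i}{\|y_i\|}\right\|^2 .$$
Radial projection from the simplex to the sphere is bi-Lipschitz, so $D(r(t),y)\asymp\|\tilde x(t)-y\|^2$ uniformly in $y$. Let $D_t=\min_{y\in Z}D(r(t),y)$, attained at $y(t)$. Since $D_t\le D(r(t),\bar x)\to0$, we have $y(t)\to\bar x$.

**Descent.** For $y\in Z$ we have $\langle y_i,B_ix_{-i}\rangle\ge0$. Also $\sum_i\langle x_i,B_ix_{-i}\rangle=0$. So (2) gives
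$$\sum_i\langle y_i,r_i'-r_i\rangle\ge\beta_1+\beta_2.\tag{11}$$

Next,
$$x_i-\tilde x_i=(I-\tilde x_i\mathbf 1^\top)(p_i-r_i)/\|p_i\|_1 .\tag{12}$$
Since $B_i\tilde x_{-i}\to0$, this yields
$$\|d_i\|\le(\|B\|/\bar a_{-i}+o(1))\,\|p_{-i}-r_{-i}\|.$$
Moreover $\langle d_i,x_i\rangle=\langle d_i,x_i-\bar x_i\rangle=o(\|d_i\|)$, so $\|g_i\|$ obeys the same bound. By (3), by $\|y_i(t)\|/\|r_i\|\to1/\bar a_i$, and by (1),
$$\|y_i(t)\|\,(\|r_i'\|-\|r_i\|)\le\frac{\|y_i(t)\|\,\|g_i\|^2}{2\|r_i\|}\le(\eta^2\|B\|^2+o(1))\,\beta_{-i}.$$
Together with (11), this gives
$$D_{t+1}\le D(r(t+1),y(t))\le D_t-(1-\eta^2\|B\|^2-o(1))(\beta_1+\beta_2).\tag{13}$$

**Error bound.** We have $p_i\ge r_i+m_i-\gamma_i\mathbf 1$ and $\gamma_i\le\langle x_i,m_i\rangle$. Hence $\max m_i\le\|p_i-r_i\|+\langle x_i,m_i\rangle$. Sum over $i$, and use $\sum_i\langle\tilde x_i,m_i\rangle=0$ and (12), to get
$$\operatorname{gap}(\tilde x)=O(\|p-r\|).$$

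Hoffman's lemma [11] bounds the distance to a nonempty polyhedron by a constant times the largest constraint violation. It gives $\operatorname{dist}(\tilde x,Z)=O(\operatorname{gap}(\tilde x))$. So $D_t=O(\beta_1+\beta_2)$ by (1).

By (13), $D_t$ and $\beta_1+\beta_2$ now decay geometrically. So do the increments, since
$$\|r'-r\|\le\|p-r\|+\|g\|=O(\sqrt{\beta_1+\beta_2}).$$
Summing them bounds $\|r(t)-\bar r\|$. The gap is Lipschitz in $x$, so it also decays geometrically. ∎

## 5. Symmetric games

If the payoff matrix $A_0$ is skew-symmetric, both players use the same update. Equal states remain equal, so we drop the player index. Write $a=\|r\|_1$ and $b=\|p\|_1$. Then $\operatorname{gap}(x)=2\max_j(A_0x)_j$, and (2) becomes
$$r'=[r+A_0p/b+\beta\mathbf 1]_+ .\tag{14}$$
Since $\langle r,m\rangle=0$, we have $\gamma=\langle p-r,m\rangle/b-\beta$. For states near the simplex, (1) and (4) therefore give
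$$\beta+|\gamma|=O(\|m\|\,\|p-r\|)=O(\|m\|^2).\tag{15}$$

One extra action lets us choose the initial state.

**Lemma 5.** Let $A_0$ be skew-symmetric of size $n$, and let $\bar x$ be a probability vector with $A_0\bar x=0$. Suppose a symmetric orbit $r(2),r(3),\dots$ for $A_0$ stays in a sufficiently small neighborhood of $\bar x$. Put
$$A=\begin{pmatrix}A_0&\psi\\-\psi^\top&0\end{pmatrix},\qquad \psi=(n+1)\,r(2)-A_0\mathbf 1 .$$
Then, for $t\geq2$, the zero-initialized run on $A$ has states $(r(t),0)$, plays $(x(t),0)$, and has the same gaps. The added action is not a best response to $(\bar x,0)$.

*Proof.* The first round produces
$$[A\mathbf 1/(n+1)]_+=[(r(2),-\|r(2)\|_1)]_+=(r(2),0).$$
Against $(\bar x,0)$ the added action earns $-(n+1)\langle r(2),\bar x\rangle$, which is close to $-(n+1)\|\bar x\|^2<-1$. Along the orbit, $x$ and $\tilde x$ are close to $\bar x$, while $\gamma$ and $\beta$ are close to $0$. So the last coordinate is clipped to zero at both stages of every round, and it never attains the maximum in the gap. ∎

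Both constructions use orthonormal vectors $u,v\in\mathbb R^5$. We identify $W=\operatorname{span}(u,v)$ with $\mathbb C$ by $u\leftrightarrow1$ and $v\leftrightarrow\mathrm i$. Inner products remain real. If $\Pi$ is the orthogonal projection onto $W$, then
$$K:=vu^\top-uv^\top=\mathrm i\,\Pi .$$

## 6. Proof of Theorem 3

In this example, clipping in the prediction step keeps an oscillation proportional to a scalar $\theta$. This scalar measures the distance to the limit, and it decreases by order $\theta^2$ per round.

Take $A_0=K$ with
$$u=\tfrac19(6,6,2,2,-1),\qquad v=\tfrac12(1,-1,1,-1,0),\qquad\bar x=\tfrac16(0,0,1,1,4).$$
Then $K\bar x=0$. The vector $e=\mathbf 1-\Pi\mathbf 1=\mathbf 1-\frac53u$ has $e_1=e_2=-\frac19$ and $\langle\mathbf 1,e\rangle=\frac{20}9$. The first two coordinates of $\zeta\in W$ are
$$\zeta_{1,2}=\tfrac23\operatorname{Re}\zeta\pm\tfrac12\operatorname{Im}\zeta .$$

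Consider states
$$r=\bar x+\theta(\zeta-e),\qquad\zeta\in W,\quad|\zeta|\le0.13,\tag{16}$$
with $\theta>0$ small. They are positive, because $|\zeta_j|\le\frac56|\zeta|<\frac19$ for $j=1,2$.

**The round.** We have $m=\theta\,\mathrm i\zeta/a$. By (4) and (15), $\beta,\gamma=O(\theta^2|\zeta|^2)$, and both $a$ and $b$ equal $1-\frac{20}9\theta+O(\theta|\zeta|)$.

Define $n(\zeta)\in\mathbb R^5$, supported on the first two coordinates, by
$$n_j(\zeta)=\big[-\tfrac19-\zeta_j-(\mathrm i\zeta)_j\big]_+\qquad(j=1,2).$$
Then $p=r+m-\gamma\mathbf 1+\theta\hat n$, where $\hat n=n(\zeta)+O(\theta)$. If $|\zeta|\le\frac1{20}$, then $\hat n=0$ exactly.

The vector inside the brackets in (14) equals $\bar x+\theta'(\zeta'-e)$, where $\theta'=\theta-\beta$ and
$$\zeta'=\frac\theta{\theta'}\Big[\Big(1-\frac1{ab}+\frac{\mathrm i}b\Big)\zeta+\frac{\mathrm i}b\Pi\hat n+O(\theta|\zeta|^2)\Big]\in W.\tag{17}$$
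In particular,
$$\zeta'=F(\zeta)+O(\theta),\qquad F(\zeta):=\mathrm i\,(\zeta+\Pi n(\zeta)).$$
Whenever $|\zeta'|\le0.13$, nothing is clipped in (14), and the next state again has the form (16).

**Upper bound on $|\zeta|$.** Since $(\mathrm i\zeta)_j\ge-\frac19$, we have $0\le n_j\le[-\zeta_j]_+$. Together with $\zeta_1^2+\zeta_2^2\le\frac89|\zeta|^2$, this gives
$$|F(\zeta)|^2\le|\zeta|^2-\|n(\zeta)\|^2,\qquad\|n(\zeta)\|\le0.95\,|\zeta|.\tag{18}$$
So $F$ preserves the disc $|\zeta|\le\frac18$.

We claim that $F^4$ maps this disc into its interior. Otherwise, by (18), some $\zeta$ with $|\zeta|=\frac18$ has $n(\mathrm i^k\zeta)=0$ for $k=0,1,2,3$. Let $X\ge Y$ be the absolute values of the real and imaginary parts of $(1+\mathrm i)\zeta$, sorted. These four conditions give $\frac23X+\frac12Y\le\frac19$. Then
$$\frac{\sqrt2}8=\sqrt{X^2+Y^2}\le X+\tfrac34Y\le\frac16,$$
which is false.

Start with $\zeta(2)=\frac18$ and $\theta(2)$ small. By compactness and $\zeta'=F(\zeta)+O(\theta)$, every fourth iterate lies in the disc, and the iterates in between satisfy $|\zeta|\le0.13$. So (16) holds forever.

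**Lower bound on $|\zeta|$.** For $|\zeta|\le\frac1{20}$, (17) gives
$$|\zeta'|\ge|\zeta|/b-O(\theta|\zeta|^2)\ge\big(1+\tfrac{20}9\theta-O(\theta|\zeta|)\big)|\zeta|.$$
So there is $c_1\in(0,\frac1{20}]$, independent of $\theta$, such that $|\zeta'|\ge|\zeta|$ whenever $|\zeta|\le c_1$. If $|\zeta|\ge c_1$, then (18) gives $|\zeta'|\ge c_1/20-O(\theta)$. For small $\theta(2)$, therefore, $|\zeta(t)|\ge c_1/40$ for all $t$.

**The rate.** By (18), the vector $p-r=\theta(\mathrm i\zeta+n)+O(\theta^2)$ has norm $\asymp\theta$. Hence $\theta-\theta'=\beta\asymp\theta^2$. Thus $1/\theta'-1/\theta\asymp1$ and $\theta(t)\asymp1/t$.

Similarly, the vector
$$Kx=\theta\,\mathrm i\big((1+\mathrm i)\zeta+\Pi n\big)+O(\theta^2)$$
has norm $\asymp\theta$. It lies in $W$, which is orthogonal to the positive vector $(1,1,1,1,16)$. So its largest entry is $\asymp\theta$, and $\operatorname{gap}(x(t))\asymp1/t$.

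Choose $\theta(2)$ rational and apply Lemma 5. The resulting $6\times6$ game is rational, and both regret vectors tend to $(\bar x,0)$. Hence $\eta=1$, $B=K$ and $\eta\|B\|=1$. ∎

## 7. Proof of Theorem 4

We construct an oscillation that grows until it triggers two extra actions, which cancel it in three rounds. After rescaling, this is a snap-back repeller, the mechanism studied by Marotto [12]. The accuracy of each cancellation sets the waiting time before the next burst.

### Step 1: the game and the rescaled round

Use the pairwise orthogonal vectors
$$u=\tfrac12(1,1,-1,-1,0),\qquad v=\tfrac12(1,-1,1,-1,0),\qquad f=\tfrac12(1,-1,-1,1,0),$$
$$\bar c=\tfrac18(1,1,1,1,4),\qquad e=\tfrac13(1,1,1,1,-1).$$
Here $u,v,f\perp\mathbf 1$ and $\langle e,\mathbf 1\rangle=1$.

Parameters $\sigma>1$, $\nu_1,\nu_2\in W$ and $s_1,s_2,G>0$ are chosen in Step 2. Put $\ell_j=\nu_j+s_je+\kappa_jf$, where $\kappa_1=1$ and $\kappa_2$ is chosen so that $\langle\ell_1,\ell_2\rangle=-G$. Define
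$$A_0=\begin{pmatrix}\sigma K&-\ell_1&-\ell_2\\ \ell_1^\top&0&0\\ \ell_2^\top&0&0\end{pmatrix},\qquad\bar x=(\bar c,0,0).$$
Then $A_0\bar x=0$. Put $\lambda=\mathrm i\sigma$ and $\mu=1+\lambda+\lambda^2$, so that $|\mu|>1$.

Consider states
$$r=(\bar c-\theta\mathbf 1+\theta\zeta,\ \theta z_1,\ \theta z_2),\qquad \theta>0,\quad\zeta\in W,\quad z\ge0 .$$
We use the coordinate $\xi=(1+\lambda)\zeta$ in place of $\zeta$, and define
$$P_j=z_j+\langle\nu_j,\zeta\rangle-s_j,\qquad U_j=z_j+\langle\nu_j,\xi\rangle-s_j-\sum_k\langle\ell_j,\ell_k\rangle z_k .$$

**Lemma 6.** Let $(\xi,z)$ range over a compact set on which $P_1,P_2<0$. For small $\theta$, the next state has the same form, and uniformly
$$
\begin{aligned}
\xi'&=\mu\xi-(\mu-1)\textstyle\sum_jz_j\nu_j+O\big(\theta(|\xi|+\|z\|)\big),\\
z_j'&=[U_j+O(\theta)]_+,\\
\theta-\theta'&\asymp\theta^2(|\xi|^2+\|z\|^2).
\end{aligned}
$$

*Proof.* We have
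$$m=\frac\theta a\Big(\lambda\zeta-\sum_jz_j\ell_j,\ \langle\nu_1,\zeta\rangle-s_1,\ \langle\nu_2,\zeta\rangle-s_2\Big).$$
By (4) and (15), $a,b=1+O(\theta)$ and $\beta,\gamma=O(\theta^2)$. Before clipping, the last two predicted coordinates are $\theta(P_j+O(\theta))<0$. So $p=(p_c,0,0)$, where
$$p_c=\bar c-(\theta+\gamma)\mathbf 1+\theta\zeta+\frac\theta a\Big(\lambda\zeta-\sum_jz_j\ell_j\Big).\tag{19}$$

Insert this into (14). The first five coordinates of $r'$ are exactly
$$\bar c-(\theta-\beta)\mathbf 1+\theta\Big[\zeta+\frac\lambda b\Big(\zeta+\frac1a\big(\lambda\zeta-\sum_jz_j\nu_j\big)\Big)\Big].$$
The last two are $[\theta z_j+\langle\ell_j,p_c\rangle/b+\beta]_+$. Thus $\theta'=\theta-\beta$, and the first two formulas follow because $\lambda(1+\lambda)=\mu-1$.

Finally, (15) gives $\gamma=O(\theta\|p-r\|)$. With (19), this shows $\|p-r\|\asymp\theta(|\xi|+\|z\|)$. Now (1) gives the third formula. ∎

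Call the map on $(\xi,z_1,z_2)$ obtained by deleting the error terms the *limit map*.

### Step 2: an exact cancellation for the limit map

Put
$$h_1=\tfrac12,\qquad\xi_*=\mu^2-(\mu-1)h_1,\qquad h_2=\frac{\mu\xi_*}{\mu-1}.$$
As $\sigma\to1$, we have $\mu\to\mathrm i$, $\xi_*\to-\frac12(1+\mathrm i)$ and $h_2\to-\frac12$. For small $\varepsilon>0$, choose
$$\nu_j=\frac{h_j}\varepsilon,\qquad s_1=\frac1{2\varepsilon}-\varepsilon,\qquad s_2=\frac5{8\varepsilon},\qquad G=1+\frac{5/8-\langle h_2,\mu\rangle}{\varepsilon^2}.$$

Direct substitution gives the table below, where $o(1)$ refers to $(\sigma,\varepsilon)\to(1,0)$. The two upper bounds drop the nonpositive term $-\|\ell_j\|^2z_j$.

| $(\xi,z_1,z_2)$ | $\varepsilon U_1$ | $\varepsilon U_2$ |
|---|---|---|
| $(1,0,0)$ | $\varepsilon^2$ | $-\frac98+o(1)$ |
| $(\mu,\varepsilon,0)$ | $\le-\frac12+o(1)$ | $\varepsilon^2$ |
| $(\xi_*,0,\varepsilon)$ | $-\frac18+o(1)$ | $\le-\frac38+o(1)$ |

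At these three points, and at every $(\xi,0,0)$ with $|\xi|\le1$,
$$\varepsilon P_j\le\frac1{2\sqrt2}-\frac12+o(1)<0 .$$
Fix $\sigma>1$ so close to $1$ that $|h_2|<\frac58$ and all these signs hold for every small $\varepsilon$. The limit map then acts as
$$(1,0,0)\mapsto(\mu,\varepsilon,0)\mapsto(\xi_*,0,\varepsilon)\mapsto(0,0,0).$$

The signs are strict, so they persist along the orbit of $(1+y,0,0)$ for small $y\in\mathbb C$. Its third image is $(My,0,0)$, where $M$ is the real-linear map
$$My=\mu^3y-\frac{\mu-1}{\varepsilon^2}\Big[\mu h_1\langle h_1,y\rangle+h_2\big(\langle h_2,\mu y\rangle+G\langle h_1,y\rangle\big)\Big].$$
The determinant of $M$ is a polynomial in $\varepsilon^{-2}$ with constant term $|\mu|^6\ne0$. So we can fix $\varepsilon$ small enough that $M$ is invertible and $1/|\mu|<1-2\varepsilon^2$. This fixes $A_0$.

Choose $R$ with $1/|\mu|<R<1-2\varepsilon^2$. If $z=0$ and $|\xi|\le R$, then $U_1,U_2<0$. Choose $\delta_0\in(0,\frac14]$ so that the signs above persist for $|y|\le2\delta_0$ and
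$$(1+\delta_0)/|\mu|+\delta_0\le R .$$

For small $\theta$, Lemma 6 now gives two moves of the true algorithm. Each begins and ends with $z=0$ exactly.

- **Wait** (one round, $|\xi|\le R$). Here $\xi^+=\mu\xi+O(\theta|\xi|)$ and $\theta-\theta^+\asymp\theta^2|\xi|^2$.
- **Burst** (three rounds, $|\xi-1|\le2\delta_0$). Here $\xi^+=M(\xi-1)+O(\theta)$ and $\theta-\theta^+\asymp\theta^2$.

Both moves are continuous in $(\theta,\xi)$, since the round is continuous in the state.

### Step 3: prescribing the burst times

Put $\delta=\delta_0\min\{1,1/(3\|M^{-1}\|)\}$. Choose $n_0\ge4$ with $(1+\delta_0)|\mu|^{3-n_0}\le\delta$. Fix $\theta(2)$ so small that, for $\theta\le\theta(2)$, both moves have $\theta^+>0$ and have error in $\xi^+$ at most
$$\delta_1:=\delta\min\{1,|\mu|-1\}.$$
Define the closed discs
$$\mathcal D_j=\{\xi:|\xi-\mu^{-j}|\le\delta_0|\mu|^{-j}+\delta\},\qquad j\ge0 .$$
The burst applies on $\mathcal D_0$, and the wait applies on $\mathcal D_j$ for $j\ge1$.

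Given $(t_k)$, let $\mathcal I$ be the set of integers $t\ge2$ not of the form $t_k+1$ or $t_k+2$. For $t\in\mathcal I$, let $t^+$ be the next element of $\mathcal I$, and put
$$j(t)=\min\{t_k-t:t_k\ge t\}.$$
Let $F_t(\xi)=\mu\xi$ if $j(t)\ge1$, and $F_t(\xi)=M(\xi-1)$ if $j(t)=0$. Write the corresponding true move as $\xi^+=F_t(\xi)+E_t(\theta,\xi)$.

We claim that
$$\xi^+\in\mathcal D_{j(t^+)},\quad |E|\le\delta_1\quad\Longrightarrow\quad F_t^{-1}(\xi^+-E)\in\mathcal D_{j(t)}.\tag{20}$$
For a wait, $j(t^+)=j(t)-1$, and (20) follows from $(\delta+\delta_1)/|\mu|\le\delta$. For a burst, $j(t^+)\ge n_0-3$, so $|\xi^+-E|\le3\delta$. Hence $|M^{-1}(\xi^+-E)|\le\delta_0$, which proves (20).

Let $\mathcal X=\prod_{t\in\mathcal I}\mathcal D_{j(t)}$, a compact convex set in the product topology. Given $(\xi(t))\in\mathcal X$, define $\theta(t)$ recursively from $\theta(2)$ by applying the $\theta$-component of the prescribed move to $(\theta(t),\xi(t))$. Then set
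$$\Psi(\xi)(t)=F_t^{-1}\big(\xi(t^+)-E_t(\theta(t),\xi(t))\big).$$
By (20), $\Psi$ maps $\mathcal X$ into itself. Each coordinate of $\Psi$ depends continuously on finitely many coordinates, so $\Psi$ is continuous. The Schauder–Tychonoff theorem gives a fixed point. That fixed point is an exact orbit of the algorithm on $A_0$, with bursts at exactly the times $t_k$.

### Step 4: the rate

Take $\theta(2)$ small enough that $|\xi^+|\ge|\mu|^{1/2}|\xi|$ in every wait. Since $|\xi|\le R$ while waiting, the sum of $|\xi(t)|^2$ over any stretch of consecutive waits is $O(1)$, whatever its length.

For small $\theta(2)$, it follows that $\theta(t_1)\ge\theta(2)/2$ and
$$\theta(t_k)-\theta(t_{k+1})\asymp\theta(t_k)^2,\qquad\theta(t_{k+1})\ge\theta(t_k)/2 .$$
Hence $\theta(t)\asymp1/k$ for $t_k\le t\le t_{k+1}$. Neither $\theta(2)$ nor the constants depend on $(t_k)$. In particular, $r(t)\to\bar x$.

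By (19), both $\|x-\bar x\|$ and $\operatorname{gap}(x)$ are $O(\theta)$. In the other direction, $\langle e,\bar c\rangle=0$, while
$$\langle e,p_c\rangle=-\theta-\gamma-\frac\theta a\|e\|^2\sum_jz_js_j\le-\frac\theta2 .$$
So $\|x(t)-\bar x\|\asymp\theta(t)$ at every round.

At time $t_k$ we have $z=0$ and $|\xi|\ge\frac12$. The first five coordinates of $A_0x$ then form the vector $\theta\lambda\xi+O(\theta^2)\in W$. Its norm is $\asymp\theta$ and its entries sum to zero. Therefore $\operatorname{gap}(x(t_k))\asymp1/k$.

Lemma 5 realizes this orbit as the zero-initialized run on an $8\times8$ game. This proves the first assertion. For the second, choose the $t_k$ so that $\sup_{t\ge t_k}\phi(t)\le k^{-2}$. ∎
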